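\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{quest}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}

\title{Stabbing non-piercing sets by counting pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of P\'alv\"olgyi and Z\'olomy that the piercing number of a non-piercing family of planar regions is bounded in terms of its independence number $\nu$.
It uses no VC-dimension, $\varepsilon$-net theorem or planar support.
One more paragraph shows that $1872\nu$ points suffice.
\end{abstract}

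\section{Introduction}

By a \emph{region} we mean any non-empty compact connected subset of the plane.\footnote{In \cite{PZ}, the boundary of a region must consist of finitely many disjoint Jordan curves, and the family is assumed to be in general position. We need neither condition.}
A family $\FF$ of regions is called \emph{non-piercing} if for all $F,G\in\FF$ the difference $F\setminus G$ is connected or empty.
Disks and pseudo-disks are the standard examples.
We write $\nu(\FF)$ for the \emph{independence number}, the maximum number of pairwise disjoint members of $\FF$, and $\tau(\FF)$ for the \emph{piercing number}, the minimum size of a point set that meets all members of $\FF$.

P\'alv\"olgyi and Z\'olomy \cite{PZ} proved that $\tau(\FF)\le f(\nu(\FF))$ for some function $f$, and used this to bound the face lengths of edge-maximal plane graphs of large girth.
Our aim is a simple proof of their theorem, in the following explicit form.

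\begin{Th}\label{thm:pierce}
Every non-piercing family $\FF$ of regions with finite independence number $\nu$ satisfies $\tau(\FF)\le 6(78\nu)^2$.
\end{Th}

The proof is in Section \ref{sec:pierce}.
Its main step is the following observation.
Among $k+2$ points, at most $3k$ pairs can be cut off from the other points by a member of $\FF$.
Hence two random points are unlikely to lie together in a region that avoids $k$ further random points.
But a region of measure $\varepsilon$ contains two random points with probability $\varepsilon^2$, so some $O(1/\varepsilon^2)$ points must pierce all regions of measure at least $\varepsilon$.

In Section \ref{sec:linear} we apply the same observation repeatedly and obtain the optimal order of magnitude.

\begin{Th}\label{thm:linear}
Every non-piercing family $\FF$ of regions with finite independence number $\nu$ satisfies $\tau(\FF)\le 1872\nu$.
\end{Th}

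\noindent
\emph{Remarks.}

For pairwise intersecting pseudo-disks, a constant bound goes back to Agarwal et al.\ \cite{ANPPSS}.
For non-piercing regions, each of the earlier proofs that we know rests on at least one substantial theorem.
The original one \cite{PZ} uses Matou\v sek's $(p,q)$-theorem for bounded VC-dimension \cite{Matousek} and the planar supports of Raman and Ray \cite{RamanRay}.
Huang, Qi, Rong and Xu \cite{HQRX} derived $\tau=O(\nu^9)$ from a theorem of Ding, Seymour and Winkler \cite{DSW}, whose proof in turn relies on $\varepsilon$-nets.
Keller and Smorodinsky \cite{KS} proved $\tau=O(\nu)$ by combining planar supports with the existence of linear-size $\varepsilon$-nets, for which see Pyrga and Ray \cite{PR}.

The proof in \cite{KS} is the closest to ours, as both follow the plan of Alon and Kleitman \cite{AK}: first pierce fractionally, then round.
The difference is that the planar support theorem and the $\varepsilon$-net theorem are replaced by Lemmas \ref{lem:planar} and \ref{lem:pairs}, whose proofs take a few lines each.
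Besides compactness and elementary plane topology, we only use Euler's formula and the Hanani--Tutte, Tur\'an and minimax theorems.
The origins of the individual ideas are indicated where they appear.

\section{Proof of Theorem \ref{thm:pierce}}\label{sec:pierce}

We may assume that $\FF$ is finite and non-empty.
Indeed, let $S=\RR^2\cup\{\infty\}$ be the sphere.
For $F\in\FF$, the $t$-tuples with a coordinate in $F$ form a closed subset of the compact space $S^t$.
So if every finite subfamily can be pierced by $t$ points, then so can $\FF$.

All our graphs are finite and simple, and two edges are \emph{independent} if they have no common vertex.
By Euler's formula, a planar graph on $n\ge3$ vertices has at most $3n-6$ edges.
We recognize planar graphs with the strong Hanani--Tutte theorem.

\begin{Th}[Hanani--Tutte \cite{Tutte}]\label{thm:HT}
If a graph has a generic\footnote{That is, the vertices are distinct points, the edges are polygonal paths with no vertex of the graph in their interior, and away from the vertices all intersections are proper crossings of two segments. An edge may cross itself, as such a crossing can be removed by a local reconnection that does not affect the other edges.} drawing in the plane in which any two independent edges cross an even number of times, then it is planar.
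\end{Th}

A \emph{link} from $a$ to $b$ is a triple $(a,F,b)$ with $F\in\FF$ and $a,b\in F$.
Two links $(a,F,b)$ and $(c,G,d)$ are \emph{separated} if $a,b\notin G$ and $c,d\notin F$.
A \emph{route} is a finite sequence of links, each starting where the previous one ends.
We will only need routes of one or two links.
The next lemma is the only place where geometry is used.

\begin{lemma}\label{lem:planar}
Assign a point $x_v$ to each vertex $v$ of a graph $H$, with repetitions allowed, and a route from $x_u$ to $x_v$ to each edge $uv$.
If any two links that belong to independent edges are separated, then $H$ is planar.
\end{lemma}

The parity argument below was used for pseudo-disks by Buzaglo, Pinchasi and Rote \cite{BPR}, and for non-piercing regions in \cite{PZ,HQRX,BRR}.
We run it in small neighborhoods of the regions, which makes assumptions on their boundaries unnecessary.

\begin{proof}
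Consider two links $(a,F,b)$ and $(c,G,d)$ that belong to independent edges.
The open sets
\[
U=\{z:\dist(z,F)<\dist(z,G)\},\qquad V=\{z:\dist(z,G)<\dist(z,F)\}
\]
satisfy $U\cap V=U\cap G=V\cap F=\emptyset$.
The points $a,b$ lie in the connected set $F\setminus G\subset U$.
Hence $U$ contains a compact set $A$ made of two small disks centered at $a$ and $b$ and a polygonal path from $a$ to $b$.
Define $B\subset V$ in the same way for $c$ and $d$.
Choose $\delta>0$ smaller than $\dist(A,G)$, $\dist(B,F)$ and the radii of the disks, simultaneously for all of the finitely many such pairs of links.

Move each vertex $x_v$, and each intermediate point of each route, by less than $\delta$.
Then draw each link as a polygonal path between its moved ends, inside the open $\delta$-neighborhood of its region.
As these neighborhoods are open and connected, this can be done so that we get a generic drawing of $H$.

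Let $\alpha$ and $\beta$ be the paths drawn for the two links above.
Extend $\alpha$ to a closed polygonal curve by a path in $A$, and $\beta$ by a path in $B$.
Since $A\cap B=A\cap\beta=B\cap\alpha=\emptyset$, the two closed curves meet only at the crossings of $\alpha$ and $\beta$.
Two closed curves in the plane cross an even number of times, so the same holds for $\alpha$ and $\beta$.
Summing over the links, any two independent edges cross an even number of times, and Theorem \ref{thm:HT} applies.
\end{proof}

We apply Lemma \ref{lem:planar} twice, first to random regions and then to random points.
From now on, let $r=78\nu$.

\begin{lemma}\label{lem:measure}
There is a probability distribution $\mu$ on a finite point set $P$ such that $\mu(F)\ge 1/r$ for every $F\in\FF$.
\end{lemma}

This is a Clarkson--Shor argument \cite{CS}, as in \cite{PZ,KS}; see also \cite{BCEJLMP} for balls in graphs.
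Routing an edge through one point in each of its two regions and a common point of them is also done in \cite{PZ,BRR}.

\begin{proof}
For any two intersecting regions $F,G\in\FF$, including the case $F=G$, fix a point $p(F,G)=p(G,F)\in F\cap G$.
Let $P$ be the set of these points.
If there is no suitable $\mu$ on $P$, then the minimax theorem, applied to the incidence matrix of $P$ and $\FF$, gives a probability distribution on $\FF$ under which each point of $P$ is covered with probability less than $1/r$.

Draw $n=13\nu$ regions $F_1,\dots,F_n$ independently from this distribution, and write $p_{ij}=p(F_i,F_j)$ whenever $F_i$ meets $F_j$.
No $\nu+1$ of these regions are pairwise disjoint, so by Tur\'an's theorem $F_i$ meets $F_j$ for at least $\nu\binom{13}{2}=6n$ pairs $i<j$.
Define a graph $H$ on $\{1,\dots,n\}$ by making such a pair an edge if none of the three points $p_{ii},p_{ij},p_{jj}$ lies in any $F_l$ with $l\ne i,j$.
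Given $F_i$ and $F_j$, this condition fails with probability less than $3n/r=1/2$.
Thus the expected number of edges of $H$ is more than $3n$.

On the other hand, assign the point $p_{ii}$ to the vertex $i$, and the route $(p_{ii},F_i,p_{ij})$, $(p_{ij},F_j,p_{jj})$ to the edge $ij$.
By the definition of $H$, links of independent edges are separated.
By Lemma \ref{lem:planar}, $H$ always has fewer than $3n$ edges, a contradiction.
\end{proof}

It remains to turn $\mu$ into a piercing set.
For $N\subset P$, call an ordered pair $(x,y)\in P\times P$ \emph{alive} for $N$ if some member of $\FF$ contains $x$ and $y$ but no point of $N$.
Here $x=y$ is allowed.
For a probability distribution $\lambda$ on $P$, let
\[
w_\lambda(N)=\sum_{(x,y)\text{ alive for }N}\lambda(x)\lambda(y).
\]

\begin{lemma}\label{lem:pairs}
For every probability distribution $\lambda$ on $P$ and every integer $k\ge1$, there is a set $N\subset P$ with $|N|\le k$ and $w_\lambda(N)<6/k$.
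\end{lemma}

The proof is a variant of the leave-one-out argument of learning theory \cite{HLW}, with two points left out.

\begin{proof}
Draw $x_1,\dots,x_{k+2}$ independently from $\lambda$.
Join two indices $i$ and $j$ if some $F_{ij}\in\FF$ contains $x_i$ and $x_j$ but no $x_l$ with $l\ne i,j$.
Lemma \ref{lem:planar}, with the one-link routes $(x_i,F_{ij},x_j)$, shows that this graph is planar, so it has at most $3k$ edges.
By symmetry, $k+1$ and $k+2$ are joined with probability at most
\[
\frac{3k}{\binom{k+2}{2}}<\frac6k .
\]
They are joined exactly when $(x_{k+1},x_{k+2})$ is alive for $N=\{x_1,\dots,x_k\}$.
Hence the expectation of $w_\lambda(N)$ is less than $6/k$, and some outcome gives the required set.
\end{proof}

Take $\mu$ from Lemma \ref{lem:measure}, and apply Lemma \ref{lem:pairs} with $k=6r^2$ to get a set $N$ of at most $6r^2$ points with $w_\mu(N)<1/r^2$.
If some $F\in\FF$ avoided $N$, then all pairs from $P\cap F$ would be alive, giving $w_\mu(N)\ge\mu(F)^2\ge1/r^2$.
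So $N$ pierces $\FF$, and Theorem \ref{thm:pierce} is proved. \qed

\section{Proof of Theorem \ref{thm:linear}}\label{sec:linear}

We keep the notation of Section \ref{sec:pierce}, and again assume that $\FF$ is finite and non-empty.
We start from a smaller sample, and then repeatedly add a few points from a region that is not yet pierced.
This procedure was studied by Mustafa \cite{Mustafa}.
Measuring progress by the number of surviving tuples goes back to the weak $\varepsilon$-nets of Alon, B\'ar\'any, F\"uredi and Kleitman \cite{ABFK}; see \cite{REK} for a recent use with rectangles.

By Lemma \ref{lem:pairs}, there is a set $N$ of at most $12r$ points with $w_\mu(N)<1/(2r)$.
Suppose that some $F\in\FF$ avoids $N$.
Let $\lambda$ be $\mu$ conditioned on $F$, and use Lemma \ref{lem:pairs} to find a set $M$ of at most $12$ points with $w_\lambda(M)<1/2$.
The pairs from $P\cap F$ have total weight $\mu(F)^2$ in $w_\mu(N)$, as all of them are alive for $N$.
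Those that stay alive for $N\cup M$ are also alive for $M$, so their total weight is at most $\mu(F)^2w_\lambda(M)<\mu(F)^2/2$.
Adding points never makes a new pair alive, therefore
\[
w_\mu(N\cup M)<w_\mu(N)-\frac{\mu(F)^2}{2}\le w_\mu(N)-\frac1{2r^2}.
\]
Replace $N$ by $N\cup M$ and repeat.
As $w_\mu$ is non-negative and was initially less than $1/(2r)$, the process stops after fewer than $r$ rounds.
At that point $N$ pierces $\FF$ and $|N|\le 12r+12r=1872\nu$, which proves Theorem \ref{thm:linear}. \qed

\subsection*{Concluding remarks and open questions}

The argument of Section \ref{sec:linear} works for any distribution $\mu$ on a finite point set and any positive integer $r$.
It thus shows that the members of a non-piercing family with measure at least $1/r$ can be pierced by $24r$ points of that set, which is a short proof that such families have linear-size $\varepsilon$-nets.

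We have not optimized the constants.
Pairwise intersecting disks may require four points \cite{Danzer}, and disjoint copies of such a family show that the answer to the following question lies between $4$ and $1872$.

\begin{quest}
What is the smallest $C$ such that $\tau(\FF)\le C\nu(\FF)$ for every non-piercing family $\FF$?
\end{quest}

P\'alv\"olgyi and Z\'olomy \cite{PZ} ask whether four points always suffice when $\nu(\FF)=1$.
Our method does not come close to deciding this.

\end{document}
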